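\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\title{Fluctuation of a planar Brownian loop enclosing large area:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\enc}{\operatorname{enc}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\rin}{{\rm R}_{\rm in}}
\newcommand{\rout}{{\rm R}_{\rm out}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Let $X$ be a planar Brownian loop of duration $T$, conditioned to enclose an
area of at least $\pi T^2$. Hammond and Peres showed that the inradius and
outradius of $X$ are within $T^{2/3+\epsilon}$ of $T$, apart from an event of
stretched exponentially small probability. We give a short proof of their
theorem, with better constants. A loop that encloses this area and is far from
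circular has an unusually long inscribed polygon with about $T^{1/3}$
vertices, and a union bound shows that a Brownian loop rarely has one.

\section{Introduction}

This paper concerns the shape of a Brownian loop that is made to surround a
large region, a model of a phase boundary suggested by Shlosman and first
analysed by Hammond and Peres \cite{HP}. We identify the plane with
$\mathbb{C}$, and call a continuous map $\gamma:[0,T]\to\mathbb{C}$ with
$\gamma(0)=\gamma(T)$ a loop. The set $\enc(\gamma)$ that it encloses is the
union of the bounded components of the complement of its range. Let $W$ be a
standard planar Brownian motion, so that
\[
 B(t)=W(t)-\frac tT\,W(T),\qquad t\in[0,T],
\]
is the Brownian loop of duration $T$. Writing $|\cdot|$ for the area of a set,
we let $X$ have the law of $B$ given that $|\enc(B)|\ge\pi T^2$.

The inradius $\rin(X)$ is the supremum of the radii of disks contained in
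$\enc(X)$, and the outradius $\rout(X)$ is the least radius of a closed disk
containing $\enc(X)$. Our aim is to prove the following.

\begin{theorem}\label{main}
Let $\epsilon\in(0,1/3)$ and $c\in(0,1/3)$. For all sufficiently large $T$,
\begin{align*}
 \Pb\Big(\rin(X)<T-T^{\frac23+\epsilon}\Big)
   &\le\exp\Big\{-cT^{\frac13+2\epsilon}\Big\},\\
 \Pb\Big(\rout(X)>T+T^{\frac23+\epsilon}\Big)
   &\le\exp\Big\{-cT^{\frac13+2\epsilon}\Big\}.
\end{align*}
\end{theorem}

Theorem 1 of \cite{HP} asserts these bounds for $\epsilon\in(0,1/6)$, with
$c<\pi^2/32$ in the first and $c<\pi^2/2^9$ in the second. Since
$\pi^2/32<1/3$, it is contained in Theorem \ref{main}.

We obtain both bounds at once, by placing the loop in an annulus. Let $D(o,r)$
be the closed disk of centre $o$ and radius $r$. Call a loop $\gamma$
{\em $s$-round} if there is a point $o$ for which
\[
 D(o,T-s)\subseteq\enc(\gamma)\qquad\text{and}\qquad
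 \gamma[0,T]\subseteq D(o,T+s).
\]
Such a loop has inradius at least $T-s$ and outradius at most $T+s$.

\begin{theorem}\label{annulus}
There is a constant $T_0$ such that, for $T\ge T_0$ and $0<s\le T/4$,
\[
 \Pb\big(X\text{ is not $s$-round}\big)\le
 \exp\Big\{-\frac{s^2}{3T}+6\,T^{\frac13}\log T\Big\}.
\]
\end{theorem}

\noindent{\bf An outline of the proof.}
The argument rests on one functional, the greatest length of an inscribed
polygon with $n$ edges:
\[
 V_n(\gamma)=\max\Big\{\sum_{j=1}^n|\gamma(t_j)-\gamma(t_{j-1})|:\
 0=t_0\le t_1\le\dots\le t_n=T\Big\}.
\]
Section \ref{secprob} contains all of the probability. Lemma \ref{lower} shows
that the conditioning has probability at least
$\exp\{-2\pi^2T-O(T^{1/3})\}$. Lemma \ref{upper} shows, by a union bound over
the times $t_j$, that $V_n(B)\ge x$ has probability at most
$\exp\{-x^2/(2T)+5n\log T\}$.

Section \ref{secproof} contains the geometry. Suppose that a loop encloses area
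$\pi T^2$ but is not $s$-round. Then either its convex hull is far from the
right disk, and so has a large perimeter, or the loop reaches deep inside the
hull. We inscribe a polygon through the extreme points of the loop in equally
spaced directions and through its deepest point. In either case, this gives
\[
 \frac{V_n^2}{2T}\ \ge\ 2\pi^2T+\frac{s^2}{3T}-O\Big(\frac T{n^2}\Big).
\]
The two errors, $n\log T$ and $T/n^2$, are about equal when $n$ is close to
$T^{1/3}$. The term $s^2/(3T)$ outweighs them once $s$ is a little larger than
$T^{2/3}$.

\subsection{Comparisons with earlier work}

Hammond and Peres use a polygon whose vertices are the positions of the loop at
equally spaced times. They must then bound the area that lies outside the hull
of this polygon, and the distance that the conditioned loop can travel between
vertices. This work, together with a bound on the excess area, occupies Lemmas
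2--7 and Propositions 1 and 2 of \cite{HP}. Our polygon is chosen after looking
at the path, and these steps disappear. The isoperimetric inequality is applied
to the hull of the loop itself, whose area is at least $\pi T^2$ by definition,
and the deepest point of the loop is one of the vertices. The only regularity
that we need is a crude bound on the oscillation of $W$ in times of order
$T^{-2}$.

We use no result of \cite{HP}, but three of its ideas are retained: the
comparison with a lower bound on the probability of the conditioning, the
$\chi^2$ bound for the length of a polygon at fixed times, and the combination
of a stable isoperimetric inequality with the extra length forced by an
interior vertex.

The idea of summing over polygons made of extreme points comes from the study
of droplets in lattice models, where it is Alexander's {\em hull skeleton}
\cite{A92,A01}. In \cite{A01}, he proves that a random cluster droplet of
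linear size $l$ typically lies within $O(l^{2/3}(\log l)^{1/3})$ of a Wulff
shape. The proof below may be read as a Brownian version of that method. Lemma
\ref{hurwitz} is a classical application of Hurwitz's Fourier method
\cite{Hur,Gro}. The uncrossing of a shortest tour in Lemma \ref{tour} is a
standard device for the travelling salesman problem \cite{Flood,DDR}. We
include proofs of both lemmas.

\section{Two estimates for the unconditioned loop}\label{secprob}

\subsection{The probability of the conditioning}

We use the usual Cameron--Martin bound for a shifted symmetric set, and
Kolmogorov's formula \cite{Kol} for a standard real Brownian bridge $b$ on
$[0,1]$:
\begin{equation}\label{kolm}
 \Pb\big(\|b\|_\infty<y\big)=\frac{\sqrt{2\pi}}{y}\sum_{k\ge1\text{ odd}}
 e^{-k^2\pi^2/(8y^2)}\ \ge\ e^{-\pi^2/(8y^2)},\qquad 0<y\le1.
\end{equation}

\begin{lemma}\label{lower}
For $T\ge1$,
\[
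 \Pb\big(|\enc(B)|\ge\pi T^2\big)\ge\exp\big\{-2\pi^2T-7\pi^2T^{1/3}\big\}.
\]
\end{lemma}
{\bf Proof.}
Set $u=T^{1/3}$ and $f(t)=(T+u)(e^{2\pi it/T}-1)$. If $\|B-f\|_\infty<u$, then
the linear homotopy from $f$ to $B$ avoids the disk $D(-T-u,T)$. Thus $B$ winds
once around each point of this disk, and $|\enc(B)|\ge\pi T^2$.

Since $f(T)=0$, shifting $W$ by $f$ shifts $B$ by $f$. The Cameron--Martin
formula therefore gives
\[
 \Pb\big(\|B-f\|_\infty<u\big)=e^{-\frac12\int_0^T|f'|^2dt}\;
 \Eb\Big[e^{-\int_0^T\langle f',dW\rangle};\ \|B\|_\infty<u\Big].
\]
By the symmetry $W\mapsto-W$, the exponential in the expectation may be
replaced by a hyperbolic cosine, so the expectation is at least
$\Pb(\|B\|_\infty<u)$. Applying (\ref{kolm}) to the two coordinates of $B$,
with $y=u/\sqrt{2T}$, we find that this is at least $\exp\{-\pi^2T^{1/3}/2\}$.
Finally,
\[
 \frac12\int_0^T|f'|^2dt=\frac{2\pi^2(T+u)^2}{T}\le2\pi^2T+6\pi^2T^{1/3}.
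 \qquad\Box
\]

\subsection{The length of inscribed polygons}

\begin{lemma}\label{upper}
There is a constant $T_1$ such that, for $T\ge T_1$, $n\ge1$ and
$2n\le x\le7T$,
\[
 \Pb\big(V_n(B)\ge x\big)\le T^{5n}e^{-x^2/(2T)}.
\]
\end{lemma}
{\bf Proof.}
First fix times $0=t_0\le\dots\le t_n=T$, and let $\ell$ be the length of the
corresponding polygon. Discard any repeated times, set $\delta_j=t_j-t_{j-1}$,
and write $\Delta_j$ for the increment over $[t_{j-1},t_j]$. By the
Cauchy--Schwarz inequality and the identity
$\Delta_jB=\Delta_jW-\delta_jW(T)/T$,
\[
 \frac{\ell^2}{T}\le\sum_j\frac{|\Delta_jB|^2}{\delta_j}
 =\sum_j\frac{|\Delta_jW|^2}{\delta_j}-\frac{|W(T)|^2}{T}.
\]
The last sum is a $\chi^2$ variable with at most $2n$ degrees of freedom.
Hence $\Eb\exp\{(1-1/T)\,\ell^2/(2T)\}\le T^n$. Since $2n\le x\le7T$, Markov's
inequality yields
\begin{equation}\label{fixed}
 \Pb(\ell\ge x-2n)\le T^n\exp\Big\{-\Big(1-\frac1T\Big)\frac{(x-2n)^2}{2T}\Big\}
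 \le T^ne^{14n+25}\,e^{-x^2/(2T)}.
\end{equation}

Now cut $[0,T]$ into $N=\lceil T^3\rceil$ equal intervals, and call their
endpoints grid times. Let $G$ be the event that, on each interval, $W$ stays
within $1/2$ of its value at the left endpoint. A real Brownian motion reaches
a level $a>0$ by time $\delta$ with probability at most $e^{-a^2/(2\delta)}$.
Taking $a=1/\sqrt8$ and $\delta=T/N$, and considering both signs of both
coordinates, we see that for large $T$,
\[
 \Pb(G^c)\le4Ne^{-N/(16T)}\le e^{-25T}\le e^{-x^2/(2T)}.
\]
On $G$ we have $|W(T)|\le N/2$, so rounding a time down to the grid moves $B$
by at most $1$. If $G$ occurs and $V_n(B)\ge x$, then some choice of grid times
therefore gives a polygon with $\ell\ge x-2n$. There are at most
$(N+1)^n\le(2T^3)^n$ choices. By (\ref{fixed}),
\[
 \Pb\big(V_n(B)\ge x\big)\le\Big(1+\big(2e^{39}T^4\big)^n\Big)e^{-x^2/(2T)},
\]
which proves the lemma. $\Box$

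\section{Proof of Theorems \ref{main} and \ref{annulus}}\label{secproof}

We need two deterministic lemmas. A convex body is a compact convex subset $K$
of the plane with non-empty interior, and $\per(K)$ is its perimeter.

\begin{lemma}\label{hurwitz}
Let $K$ be a convex body of perimeter $2\pi r$. Then $|K|\le\pi r^2$, and there
is a point $o$ such that
\[
 \big|\,|y-o|-r\,\big|^2\le\frac32\Big(r^2-\frac{|K|}{\pi}\Big)
 \qquad\text{for all }y\in\partial K.
\]
\end{lemma}
{\bf Proof.}
The support function $h(\theta)=\max_{y\in K}\langle y,e^{i\theta}\rangle$ is
Lipschitz, and satisfies the classical formulas (see \cite[Chapter 4]{Gro})
\[
 \per(K)=\int_0^{2\pi}h\,d\theta,\qquad
 |K|=\frac12\int_0^{2\pi}\big(h^2-h'^2\big)\,d\theta .
\]
Write $h(\theta)=\sum_{k\in\mathbb{Z}}h_ke^{ik\theta}$, so that $h_0=r$. A
change of origin adds an arbitrary linear combination of $\cos\theta$ and
$\sin\theta$ to $h$, so we may choose the origin $o$ to make $h_{\pm1}=0$. By
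Parseval's identity,
\[
 r^2-\frac{|K|}{\pi}=\sum_{|k|\ge2}(k^2-1)|h_k|^2\ge0 .
\]
Since $\sum_{|k|\ge2}(k^2-1)^{-1}=3/2$, the Cauchy--Schwarz inequality gives
$\|h-r\|_\infty^2\le\frac32(r^2-|K|/\pi)$. Each $y\in\partial K$ satisfies
$\min h\le|y-o|\le\max h$, as one sees by taking $e^{i\theta}$ to be an outer
normal at $y$, and then the direction of $y-o$. $\Box$

\begin{lemma}\label{tour}
Let $\gamma$ be a loop, and suppose that the convex hull $K$ of its range is a
convex body. Let $z$ be a point of the range, at distance $d$ from
$\partial K$. Then, for each integer $m\ge5$,
\[
 V_{m+2}(\gamma)^2\ge\cos^2(2\pi/m)\,\per(K)^2+d^2 .
\]
\end{lemma}
{\bf Proof.}
Set $\alpha=2\pi/m$, and read indices modulo $m$. Let $H_j$ be the supporting
line of $K$ with outer normal $e^{ij\alpha}$, and let $p_j$ be an extreme point
of $K$ on $H_j$. The points $p_1,\dots,p_m$ belong to the range of $\gamma$,
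and they go once around $\partial K$ in order, possibly with consecutive
repetitions. Choose a time at which $\gamma$ visits each of $p_1,\dots,p_m,z$,
sort these times, and add $0$ and $T$. This shows that $V_{m+2}(\gamma)$ is at
least the length $L$ of a shortest closed polygon through $p_1,\dots,p_m,z$.

We claim that $L$ is the least of the lengths of the closed polygons
\[
 \Pi_k=(p_1,\dots,p_k,z,p_{k+1},\dots,p_m),\qquad1\le k\le m.
\]
The claim makes sense for every $z\in K$, and both quantities are continuous in
$z$. In proving it, we may thus assume that $z$ is interior to $K$ and that no
three distinct points among $p_1,\dots,p_m,z$ are collinear (the $p_j$ are
extreme). We may also assume that there are at least four distinct points,
since otherwise the claim is trivial. Take a shortest polygon that visits each
of them exactly once. If two of its directed edges $ab$ and $a'b'$ crossed,
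then replacing them by $aa'$ and $bb'$, and reversing the part from $b$ to
$a'$, would shorten it. So it is a simple closed curve in $K$. Let $p$ and $p'$
be two of the $p_j$ that it visits consecutively, apart from a possible visit
to $z$. If they were not neighbours in the cyclic order on $\partial K$, then
this part of the curve would separate two further points $p_j$ from each other
within $K$, and the rest of the curve would have to cross it. Hence the $p_j$
are visited in cyclic order or its reverse, which proves the claim.

It remains to bound the length of $\Pi_k$ from below. The lines $H_j$ bound a
convex polygon containing $K$, with corners $q_j=H_j\cap H_{j+1}$. Writing
$v_j=ie^{ij\alpha}$ for the direction of $H_j$, we have
\[
 p_{j+1}-p_j=a_jv_j+b_jv_{j+1},\qquad\text{where}\quad
 a_j=|q_j-p_j|,\quad b_j=|p_{j+1}-q_j| .
\]
The perimeter of this polygon is $\sum_j(a_j+b_j)$, and it is at least
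$\per(K)$. Thus
\begin{equation}\label{along}
 \sum_{j=1}^m\langle p_{j+1}-p_j,v_j\rangle=\sum_{j=1}^m(a_j+b_j\cos\alpha)
 \ge\cos\alpha\cdot\per(K).
\end{equation}
Resolve each edge $e$ of $\Pi_k$ into a component $\xi_e$ along $v_j$ and a
component $\eta_e$ perpendicular to it, taking $j$ to be the index for which
$e$ lies between $p_j$ and $p_{j+1}$. (So $j=k$ for both edges at $z$.) Then
$\sum_e\xi_e$ is the left-hand side of (\ref{along}). For the edge from $p_k$
to $z$, the quantity $|\eta_e|$ is the distance from $z$ to $H_k$, which is at
least $d$. By the triangle inequality, the length of $\Pi_k$ is
\[
 \sum_e\sqrt{\xi_e^2+\eta_e^2}\ \ge\
 \sqrt{\Big(\sum_e\xi_e\Big)^2+\Big(\sum_e|\eta_e|\Big)^2}\ \ge\
 \sqrt{\cos^2\alpha\,\per(K)^2+d^2}.\qquad\Box
\]

\medskip
\noindent{\bf Proof of Theorem \ref{annulus}.}
Let $\gamma$ be a loop with $|\enc(\gamma)|\ge\pi T^2$. Let $K$ be the convex
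hull of its range, let $2\pi r=\per(K)$, and let $d$ be the greatest distance
from a point of the range to $\partial K$. As $K\supseteq\enc(\gamma)$, we have
$|K|\ge\pi T^2$, and so $r\ge T$ by Lemma \ref{hurwitz}. We first show that
$\gamma$ is $s$-round provided that
\begin{equation}\label{small}
 4\pi^2r^2+d^2\le4\pi^2T^2+\tfrac23s^2 .
\end{equation}
Indeed, (\ref{small}) gives $d^2\le2s^2/3$ and $r^2-T^2\le s^2/(6\pi^2)$,
whence
\[
 d<\frac{5s}6,\qquad
 0\le r-T\le\sqrt{\tfrac32(r^2-T^2)}\le\frac s{2\pi}<\frac s6 .
\]
By Lemma \ref{hurwitz}, there is a point $o$ such that $T-s/6<|y-o|<T+s/3$ for
all $y\in\partial K$. Therefore $K\subseteq D(o,T+s/3)$, and the range of
$\gamma$, being within distance $d$ of $\partial K$, misses $D(o,T-s)$. This
last disk is connected, so it is either contained in $\enc(\gamma)$ or disjoint
from it. In the second case, we would have
\[
 |\enc(\gamma)|<\pi(T+s)^2-\pi(T-s)^2=4\pi Ts\le\pi T^2,
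\]
contrary to assumption. So $\gamma$ is $s$-round.

Now set $m=\lceil T^{1/3}\rceil$ and $n=m+2$, and define $x>0$ by
\[
 x^2=\cos^2(2\pi/m)\,\big(4\pi^2T^2+\tfrac23s^2\big).
\]
If $|\enc(B)|\ge\pi T^2$ and $B$ is not $s$-round, then (\ref{small}) fails for
$B$, so that $V_n(B)\ge x$ by Lemma \ref{tour}. Note that
$4\pi^2T^2+\frac23s^2\le49T^2$. For large $T$ we thus have $2n\le x\le7T$ and,
since $\cos^2\theta\ge1-\theta^2$,
\[
 \frac{x^2}{2T}\ge2\pi^2T+\frac{s^2}{3T}-100\pi^2T^{1/3}.
\]
Lemmas \ref{lower} and \ref{upper} now give
\begin{align*}
 \Pb\big(X\text{ is not $s$-round}\big)
 &\le\frac{\Pb\big(V_n(B)\ge x\big)}{\Pb\big(|\enc(B)|\ge\pi T^2\big)}\\
 &\le\exp\Big\{-\frac{s^2}{3T}+5n\log T+107\pi^2T^{1/3}\Big\}.
\end{align*}
The last two terms in the exponent sum to at most $6T^{1/3}\log T$ once $T$
exceeds an absolute constant. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
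Take $s=T^{2/3+\epsilon}$, which is at most $T/4$ for large $T$. Each of the
two events in the statement implies that $X$ is not $s$-round. By Theorem
\ref{annulus}, each has probability at most
\[
 \exp\Big\{-\tfrac13T^{\frac13+2\epsilon}+6\,T^{\frac13}\log T\Big\}.
\]
Since $c<1/3$, this is at most $\exp\{-cT^{1/3+2\epsilon}\}$ for all
sufficiently large $T$. $\Box$

\end{document}
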